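\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\M{{\mathbb M}}
\def\cP{{\mathcal P}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\Tr{\mathrm{Tr}}
\def\Law{\mathrm{Law}}
\def\bX{\bm{X}}
\def\oX{\bm{\overline{X}}}
\def\hb{\widehat{b}}
\def\hf{\widehat{f}}
\def\tb{\widetilde{b}}

\title[Large deviations and concentration for mean field games]{Large deviations and concentration of measure for mean field games: A short proof}
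\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delarue, Lacker and Ramanan showed that, when the master equation of a mean field game has a regular solution, the Nash equilibria of the $n$-player games satisfy concentration inequalities and a large deviation principle, the latter in a weak form under common noise. We give a short proof of these theorems under the same assumptions. The equilibrium is compared with a McKean-Vlasov particle system by one differential inequality and Khasminskii's lemma. Concentration follows because the particles are a Lipschitz function of their noises. The explicit rate function is obtained by centering a drift and by a finite-dimensional exponential tilt. The argument also removes a factor $n$ from the concentration bounds, and it does not require a bounded drift.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

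\emph{Description of the Model.} Consider $n$ players with states in $\R^d$ governed by
\[
dX^i_t=b(X^i_t,m^n_{\bX_t},\alpha^i(t,\bX_t))\,dt+\sigma\,dB^i_t+\sigma_0\,dW_t,\qquad m^n_{\bm x}=\frac1n\sum_{k=1}^n\delta_{x_k}.
\]
The Wiener processes $B^i$ and the common noise $W$ are independent. Player $i$ selects a feedback $\alpha^i$, with values in a Polish space $A$, and pays
\[
\E\Big[\int_0^Tf(X^i_t,m^n_{\bX_t},\alpha^i(t,\bX_t))\,dt+g(X^i_T,m^n_{\bX_T})\Big].
\]
Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} used the master equation to prove that, in Nash equilibrium, $m^n_{\bX_t}$ converges to the equilibrium of the mean field game. Delarue, Lacker and Ramanan then obtained the central limit theorem \cite{DLR1}, and the concentration bounds and large deviation principle (LDP) \cite{DLR} that are the subject of this paper.
\vskip4pt

\emph{Main Results and Strategy of Proof.} We prove the concentration inequalities \cite[Theorems 3.2 and 3.4]{DLR}, the LDPs with their explicit rate functions \cite[Theorems 3.9 and 3.10]{DLR}, and the exponential estimate behind them \cite[Theorem 4.3]{DLR}. Numbering refers to the arXiv version. No result of \cite{DLR1,DLR} is used. We do keep their plan of comparing $\bX$ with a McKean-Vlasov system $\oX$ and of applying Sanov's theorem to the noises of $\oX$. The simplifications are the following.

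\begin{enumerate}
\item A single scalar function is a subsolution for the generator of $\bX$. Khasminskii's lemma \cite{Kh} turns this fact into the bound
\[
\E\exp\Big(cn\sum_{i=1}^n\|X^i-\overline X^i\|_\infty^2\Big)\le2 .
\]
This replaces the two energy theorems \cite[Theorems 4.2 and 4.6]{DLR1}, their coupled estimates on quadratic variations, and the union bound over exponential martingales in \cite{DLR}.
\item One Gronwall estimate shows that $\oX$ is a Lipschitz function of independent inputs. Concentration is then inherited from a product measure, and no transport inequality for the law of an interacting diffusion is needed.
\item In \cite{DLR} the rate function first appears as an infimum over paths of the common noise. That infimum is computed by a dual formula, an approximation in the Cameron-Martin space and a study of level sets. We observe that the optimal path is the one that centers the F\"ollmer drift, so the computation reduces to $\E|\alpha-\Pi\E\alpha|^2\le\E|\alpha|^2$ for an orthogonal projection $\Pi$. The matching bound is proved directly, without the representation theorems of Dawson and G\"artner \cite{DG}.
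\end{enumerate}

Several ingredients come from earlier work. The subsolution in (1) is a pointwise form of the energy method of \cite{CDLL,DLR1}, and the use of a hyperbolic cosine for quadratic costs is taken from \cite{DLR1}. Treating a particle system as a McKean-Vlasov equation on a finite probability space is Tanaka's idea \cite{Ta}, developed by Coghi, Deuschel, Friz and Maurelli \cite{CDFM}. Transferring concentration through Lipschitz maps is standard; see \cite{DGW}. The formula for the optimal path in (3) is due to \cite{DLR}. The link between entropy and action goes back to \cite{DG,Fo}, and our logarithmic test functions are those of \cite{DG}. For duality approaches to entropy minimization under marginal constraints, see \cite{CL,BF}.

We know of no proof for the game other than that of \cite{DLR}. For the particle system alone, \cite{CDFM} gives an LDP with the rate function in entropy form. Mimikos-Stamatopoulos \cite{MS} gives a PDE proof with common noise, for smooth compactly supported drifts and deterministic initial states. See also \cite{Pe} for an analytic approach on the torus.
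\vskip4pt

\emph{Required assumptions and tools.} Our hypotheses are those of \cite{DLR}. Besides textbook stochastic calculus, we quote only the chain rule \eqref{chain} and classical facts about independent random variables and Wiener measure. These are stated in Sections \ref{se:facts} and \ref{se:inputs}.
\vskip4pt

\emph{Organization of the Paper.} Section \ref{se:setup} fixes the setting and Section \ref{se:results} states the results. Section \ref{se:estimates} compares $\bX$ with $\oX$. Sections \ref{se:conc} and \ref{se:ldp}, which are independent of each other, treat concentration and large deviations. Section \ref{se:end} records what remains open.

\section{Nash systems and master equations}\label{se:setup}

\subsection{Notation}
For a separable Banach space $E$, let $\cP^p(E)$ be the set of probability measures with finite $p$th moment, with the Wasserstein distance $\cW_p$. On $E^n$ we use the norm $\|\bm x\|_{n,p}=(\sum_i\|x_i\|^p)^{1/p}$. The space $\cC^d=C([0,T];\R^d)$ carries the supremum norm. Relative entropy is denoted by $\cR(\cdot|\cdot)$, and $\langle m,\varphi\rangle=\int\varphi\,dm$.

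On $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ we are given independent Wiener processes $B^i$ in $\R^d$ and $W$ in $\R^{d_0}$, and i.i.d.\ $\mathcal F_0$-measurable initial states $X^i_0$ with law $\mu_0$. The matrices $\sigma\in\R^{d\times d}$ and $\sigma_0\in\R^{d\times d_0}$ are constant. Constants $C$ may change from line to line and never depend on $n$.

We write $D_m$ for the intrinsic derivative on Wasserstein space. All we need is the chain rule \cite[Chapter 5]{CD}: with $m=m^n_{\bm x}$,
\begin{equation}\label{chain}
\begin{split}
D_{x_j}[F(m^n_{\bm x})]&=\tfrac1nD_mF(m,x_j),\\
D^2_{x_j,x_k}[F(m^n_{\bm x})]&=\tfrac1n\delta_{jk}D_vD_mF(m,x_j)+\tfrac1{n^2}D_m^2F(m,x_j,x_k).
\end{split}
\end{equation}

\subsection{The Nash system}
Let $\hb(x,m,y)$ and $\hf(x,m,y)$ be the values of $b(x,m,a)$ and $f(x,m,a)$ at a chosen minimizer of $a\mapsto b(x,m,a)\cdot y+f(x,m,a)$. Given $\R^d$-valued functions $\bm y=(y_1,\dots,y_n)$ of $(t,\bm x)$, put
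\[
\cG^{\bm y}=\partial_t+\sum_j\hb(x_j,m^n_{\bm x},y_j)\cdot D_{x_j}+\frac12\sum_{j,k}\Tr\big[(\delta_{jk}\sigma\sigma^\top+\sigma_0\sigma_0^\top)D^2_{x_j,x_k}\big].
\]
The Nash system for $(v^{n,i})_{i\le n}$ reads
\begin{equation}\label{nash}
\cG^{\bm y}v^{n,i}+\hf(x_i,m^n_{\bm x},y_i)=0,\qquad y_j=D_{x_j}v^{n,j},\qquad v^{n,i}(T,\bm x)=g(x_i,m^n_{\bm x}).
\end{equation}
From now on $\bX$ is the equilibrium state process,
\[
dX^i_t=\hb(X^i_t,m^n_{\bX_t},y_i(t,\bX_t))\,dt+\sigma\,dB^i_t+\sigma_0\,dW_t .
\]

\subsection{The master equation}
With $\Sigma=\sigma\sigma^\top+\sigma_0\sigma_0^\top$, the master equation for $U(t,x,m)$ is
\begin{equation}\label{master}
\begin{split}
0={}&\partial_tU+\tb(t,x,m)\cdot D_xU+\hf(x,m,D_xU)+\tfrac12\Tr[\Sigma D_x^2U]\\
&+\int\Big(\tb(t,v,m)\cdot D_mU(v)+\tfrac12\Tr[\Sigma D_vD_mU(v)]+\Tr[\sigma_0\sigma_0^\top D_xD_mU(v)]\Big)m(dv)\\
&+\tfrac12\iint\Tr[\sigma_0\sigma_0^\top D_m^2U(v,v')]\,m(dv)\,m(dv'),
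\end{split}
\end{equation}
with $U(T,\cdot,\cdot)=g$. Here the arguments $(t,x,m)$ of $U$ are suppressed, and
\[
\tb(t,x,m)=\hb(x,m,D_xU(t,x,m)).
\]
The associated particle system is
\[
d\overline X^i_t=\tb(t,\overline X^i_t,m^n_{\oX_t})\,dt+\sigma\,dB^i_t+\sigma_0\,dW_t,\qquad\overline X^i_0=X^i_0 .
\]
When $\sigma_0=0$, the mean field equilibrium $(\mu_t)$ is given by
\begin{equation}\label{mkv}
d\cX^i_t=\tb(t,\cX^i_t,\mu_t)\,dt+\sigma\,dB^i_t,\qquad\cX^i_0=X^i_0,\qquad\mu_t=\Law(\cX^i_t).
\end{equation}

\subsection{Assumptions}
Throughout, we assume A and one of B, B$'$.

\medskip\noindent\textbf{Assumption A.}
\begin{enumerate}
\item The minimizer above exists, and for some $p^*\in[1,2]$ the function $\hb$ is Lipschitz on $\R^d\times\cP^{p^*}(\R^d)\times\R^d$.
\item The matrix $\sigma$ is invertible.
\item $\mu_0$ has a finite moment of some order greater than $4$.
\item For each $n$, \eqref{nash} has a $C^{1,2}$ solution. The $v^{n,i}$ grow at most quadratically and their gradients at most linearly in $\bm x$, with constants that may depend on $n$.
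\item Equation \eqref{master} has a classical solution, and all derivatives appearing in it are continuous. The derivatives $D_xU$, $D_mU$, $D_xD_mU$ and $D_m^2U$ are bounded. Moreover $D_xU$ is Lipschitz on $\R^d\times\cP^{p^*}(\R^d)$, uniformly in $t$.
\end{enumerate}

\noindent\textbf{Assumption B.} $|\hf(x,m,y)-\hf(x,m,y')|\le C|y-y'|$.

\medskip\noindent\textbf{Assumption B$'$.} The functions $U$ and $v^{n,i}$ are bounded, uniformly in $n$ and $i$, and $|\hf(x,m,y)-\hf(x,m,y')|\le C(1+|y|+|y'|)|y-y'|$.

\medskip
In particular $\tb$ is continuous, and is Lipschitz in $(x,m)$ with a constant $L$ independent of $t$. It need not be bounded.

\section{Statements of main results}\label{se:results}

\subsection{Concentration inequalities without common noise}
A measure $\theta\in\cP^p(E)$ is said to satisfy $T_p(\kappa)$ if $\cW_p(\theta,\nu)^2\le2\kappa\cR(\nu|\theta)$ for all $\nu\in\cP^p(E)$.

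\begin{theorem}\label{th:conc}
Let $\sigma_0=0$, and assume one of the following:
\begin{enumerate}[(i)]
\item $p=p^*=1$, and $\int e^{\kappa|x|^2}\mu_0(dx)<\infty$ for some $\kappa>0$;
\item $p=2$, and $\mu_0$ satisfies $T_2(\kappa)$ for some $\kappa<\infty$.
\end{enumerate}
Then there is $\delta>0$ such that, for all $n\ge1$, $a>0$ and $1$-Lipschitz $\Phi$ on $((\cC^d)^n,\|\cdot\|_{n,p})$,
\[
\PP\big(\Phi(\bX)-\E\Phi(\bX)>a\big)\le2\exp\big(-\delta a^2/n^{2/p-1}\big).
\]
\end{theorem}

This implies \cite[Theorems 3.2 and 3.4]{DLR}. The bounds there are $3ne^{-\delta a^2/n}$ for $a\ge C$ in case (i), and $2ne^{-\delta_1a^2n}+2e^{-\delta_2a^2}$ for $n\ge C/a^2$ in case (ii).

\begin{corollary}\label{co:conc}
In either case of Theorem \ref{th:conc} there are $C,\delta>0$ such that, for $a>0$ and $n\ge Ca^{-(d+8)}$,
\[
\PP\Big(\sup_{t\le T}\cW_p(m^n_{\bX_t},\mu_t)>a\Big)\le2e^{-\delta na^2}.
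\]
\end{corollary}

\subsection{Large deviations}
Now let $p^*=1$ and let $\sigma_0$ be arbitrary. We regard $m^n=(m^n_{\bX_t})_{t\le T}$ as a random element of $C([0,T];\cP^1(\R^d))$, with metric $\mathrm d(\nu,\nu')=\sup_t\cW_1(\nu_t,\nu'_t)$.

A flow $\rho$ is \emph{absolutely continuous} in the sense of \cite{DG} if, for each compact $K\subset\R^d$, there is an absolutely continuous function $h_K$ such that $|\langle\rho_t-\rho_s,\varphi\rangle|\le|h_K(t)-h_K(s)|$ for all $\varphi$ in some neighborhood of $0$ among the test functions supported in $K$. Such a flow is the time integral of a distribution $\dot\rho_t$, defined for a.e.\ $t$. For a distribution $\xi$ and $m\in\cP^1(\R^d)$, set
\begin{equation}\label{norm}
\|\xi\|_m^2=\sup_\varphi\frac{\langle\xi,\varphi\rangle^2}{\langle m,|\sigma^\top D\varphi|^2\rangle},
\end{equation}
where $\varphi$ ranges over the functions in $C_c^\infty(\R^d)$ for which the denominator is nonzero.

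Let $\Pi$ be the orthogonal projection onto the image of $\sigma^{-1}\sigma_0$. Given $\nu\in C([0,T];\cP^1(\R^d))$, put
\[
\M^\nu_t=\sigma\Pi\sigma^{-1}\Big(\int x\,(\nu_t-\nu_0)(dx)-\int_0^t\langle\nu_s,\tb(s,\cdot,\nu_s)\rangle\,ds\Big).
\]
Let $\rho_t$ be the image of $\nu_t$ under $x\mapsto x-\M^\nu_t$, and let
\begin{equation}\label{frozen}
\beta(t,x)=\tb(t,x+\M^\nu_t,\nu_t),\qquad\cL_t=\tfrac12\Tr[\sigma\sigma^\top D^2]+\beta(t,\cdot)\cdot D .
\end{equation}
The rate function is
\[
\cJ(\nu)=\cR(\nu_0|\mu_0)+\frac12\int_0^T\|\dot\rho_t-\cL_t^*\rho_t\|_{\rho_t}^2\,dt
\]
if $\rho$ is absolutely continuous, and $\cJ(\nu)=\infty$ otherwise. In the notation of \cite{DLR} this is $\cR(\nu_0|\mu_0)+J^{\sigma_0}(\nu)$. If $\sigma_0=0$, then $\M^\nu=0$ and $\rho=\nu$, and the integral term is the Dawson-G\"artner action.

\begin{theorem}\label{th:ldp}
Let $p^*=1$ and $\int e^{\lambda|x|}\mu_0(dx)<\infty$ for all $\lambda>0$. Then $\cJ$ is lower semicontinuous, and the following hold.
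\begin{enumerate}[(i)]
\item For open $O$, $\liminf_n\frac1n\log\PP(m^n\in O)\ge-\inf_O\cJ$.
\item For compact $F$, $\limsup_n\frac1n\log\PP(m^n\in F)\le-\inf_F\cJ$.
\item For closed $F$, $\limsup_n\frac1n\log\PP(m^n\in F)\le-\lim_{\delta\downarrow0}\inf_{F_\delta}\cJ$, where $F_\delta=\{\nu:\mathrm d(\nu,F)\le\delta\}$.
\end{enumerate}
If $\sigma_0=0$, then $\cJ$ has compact level sets and (ii) holds for all closed $F$, so that $(m^n)$ satisfies a full LDP with good rate function $\cJ$.
\end{theorem}

\begin{remark}
The seminorm displayed in \cite[Section 3.2]{DLR} omits the factor $\sigma^\top$ in \eqref{norm}. The factor is needed unless $\sigma\sigma^\top$ is the identity, and it is present in \cite{DG} and in the proof of \cite[Proposition 6.5]{DLR}. Also, the proofs in \cite[Section 6]{DLR} assume that $\tb$ is bounded (Condition 6.3 there), which does not follow from Assumption A. We prove the theorem without that condition.
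\end{remark}

\section{Main estimates}\label{se:estimates}

We begin with the pathwise solution map of \cite{Ta,CDFM}.

\begin{lemma}\label{le:S}
Let $p\in[p^*,2]$. On any probability space $\Omega'$, and for any $\zeta\in L^p(\Omega';\cC^d)$, the equation
\[
x_t=\zeta_t+\int_0^t\tb(s,x_s,\Law(x_s))\,ds
\]
has a unique solution $x=S\zeta$ in $L^p(\Omega';\cC^d)$. The map $S$ is $e^{2LT}$-Lipschitz on this space, and the law of $S\zeta$ depends only on that of $\zeta$.
\end{lemma}

\begin{proof}
Since $\cW_{p^*}(\Law(\xi),\Law(\xi'))\le\|\xi-\xi'\|_{L^p}$, the map $\xi\mapsto\tb(s,\xi,\Law(\xi))$ is $2L$-Lipschitz on $L^p(\Omega';\R^d)$. Picard iteration gives existence and the claim about laws. Gronwall's lemma, applied to $t\mapsto\|\sup_{s\le t}|x_s-x'_s|\|_{L^p}$, gives the Lipschitz bound and uniqueness.
\end{proof}

On $\Omega'=\{1,\dots,n\}$ with the uniform measure, laws are empirical measures. Hence $S$ becomes a map $S_n$ of $(\cC^d)^n$ that is $e^{2LT}$-Lipschitz for $\|\cdot\|_{n,p}$, and
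\begin{equation}\label{Sn}
\oX=S_n\big((\zeta^i+\sigma_0W)_{i\le n}\big),\qquad\zeta^i=X^i_0+\sigma B^i .
\end{equation}

\begin{theorem}\label{th:exp}
There is $c>0$ such that $\E\exp(cn\|\bX-\oX\|_{n,2}^2)\le2$ for all $n\ge1$. In particular, for all $\epsilon>0$,
\[
\PP\big(\cW_2(m^n_{\bX},m^n_{\oX})>\epsilon\big)\le\PP\big(\tfrac1n\|\bX-\oX\|^2_{n,2}>\epsilon^2\big)\le2e^{-cn^2\epsilon^2}.
\]
The constant $c$ depends only on $T$, $d$, $\sigma$, and the Lipschitz constants and uniform bounds in A(1), A(5) and B or B$\,'$.
\end{theorem}

\begin{proof}
Write $m=m^n_{\bm x}$, let $y_i$ be as in \eqref{nash}, and define the following functions of $(t,\bm x)$:
\[
u^i=U(t,x_i,m),\quad w^i=v^{n,i}-u^i,\quad q_i=D_xU(t,x_i,m),\quad z_i=|y_i-q_i|,\quad Z=\sum_iz_i^2 .
\]
The drift of $X^i$ differs from $\tb(t,X^i_t,m^n_{\bX_t})$ by at most $Cz_i(t,\bX_t)$. So $\bX$ is also given by \eqref{Sn}, once the time integral of this difference is added to $\zeta^i$. By Lemma \ref{le:S} with $p=2$,
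\begin{equation}\label{gron}
\|\bX-\oX\|_{n,2}^2\le C\int_0^TZ_t\,dt,\qquad Z_t:=Z(t,\bX_t).
\end{equation}

\emph{Step 1: The equation for $w^i$.} By \eqref{chain},
\begin{equation}\label{Du}
D_{x_j}u^i=\delta_{ij}q_i+\tfrac1nD_mU(t,x_i,m,x_j).
\end{equation}
Differentiate once more and compare with \eqref{master} at $(t,x_i,m)$. The first-order terms and the terms containing $\sigma_0$ match exactly, and what remains is
\[
\cG^{\bm q}u^i+\hf(x_i,m,q_i)=\frac1n\Tr[\sigma\sigma^\top D_xD_mU(x_i)]+\frac1{2n^2}\sum_j\Tr[\sigma\sigma^\top D_m^2U(x_j,x_j)].
\]
The right-hand side is bounded by $C/n$. Put $\bar z=\frac1n\sum_jz_j$. By \eqref{Du}, $|(\cG^{\bm y}-\cG^{\bm q})u^i|\le C(z_i+\bar z)$. As $q_i$ is bounded, $|\hf(x_i,m,y_i)-\hf(x_i,m,q_i)|\le Cz_i+\theta z_i^2$ for a constant $\theta\ge0$, with $\theta=0$ under B. Subtracting from \eqref{nash} gives
\begin{equation}\label{Gw}
|\cG^{\bm y}w^i|\le C\big(z_i+\bar z+\tfrac1n\big)+\theta z_i^2 .
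\end{equation}

\emph{Step 2: A subsolution.} For smooth convex $\chi:\R\to\R$,
\begin{equation}\label{convex}
\cG^{\bm y}\chi(w^i)\ge\chi'(w^i)\,\cG^{\bm y}w^i+\tfrac12\chi''(w^i)\,|\sigma^\top D_{x_i}w^i|^2,
\end{equation}
since the omitted terms are squares multiplied by $\frac12\chi''(w^i)$. By \eqref{Du} and A(2), there is $\lambda>0$ with $\frac12|\sigma^\top D_{x_i}w^i|^2\ge\lambda z_i^2-C/n^2$.

Under B take $\chi(r)=r^2/\lambda$. Under B$'$, where the $w^i$ are uniformly bounded, take $\chi(r)=\cosh(\eta r)-1$, where $\eta>0$ solves $\lambda\eta^2-\theta\eta=2$. In both cases $\chi\ge0=\chi(0)$, and on the range of the $w^i$,
\[
\lambda\chi''-\theta|\chi'|\ge2,\qquad|\chi'|^2\le C\chi,\qquad\chi''\le C .
\]
Thus \eqref{Gw}, \eqref{convex} and Young's inequality yield
\begin{align*}
\cG^{\bm y}\chi(w^i)&\ge2z_i^2-C|\chi'(w^i)|\big(z_i+\bar z+\tfrac1n\big)-Cn^{-2}\\
&\ge\tfrac32z_i^2-\tfrac12\bar z^2-K\big(\chi(w^i)+n^{-2}\big)
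\end{align*}
for a constant $K\ge0$. Sum over $i$ and use $n\bar z^2\le Z$. Since $w^i(T,\cdot)=0$, the function $V=e^{Kt}\big(\frac1n+\sum_i\chi(w^i)\big)$ satisfies
\[
V\ge0,\qquad\cG^{\bm y}V\ge Z,\qquad V(T,\cdot)=\tau:=e^{KT}/n .
\]

\emph{Step 3: Khasminskii's argument.} For fixed $n$, $V$ has at most quartic growth, and $\E\|\bX\|_{n,2}^4<\infty$ by A(3) and the linear growth of the drift. Hence $\sup_tV(t,\bX_t)$ is integrable, and It\^o's formula with localization gives
\[
\E\Big[\int_t^TZ_s\,ds\,\Big|\,\mathcal F_t\Big]\le\tau-V(t,\bX_t)\le\tau,\qquad t\in[0,T].
\]
Conditioning successively at $t_{k-1},\dots,t_1$ and $0$, we obtain
\[
\frac1{k!}\,\E\Big(\int_0^TZ_t\,dt\Big)^k=\E\int_{0<t_1<\dots<t_k<T}Z_{t_1}\cdots Z_{t_k}\,dt_1\cdots dt_k\le\tau^k .
\]
Therefore $\E\exp\big(\frac1{2\tau}\int_0^TZ_t\,dt\big)\le\sum_{k\ge0}2^{-k}=2$, and \eqref{gron} completes the proof.
\end{proof}

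\section{Proofs of concentration inequalities}\label{se:conc}

\subsection{Facts about independent variables}\label{se:facts}
\begin{enumerate}[(F1)]
\item If $\int e^{\kappa|x|^2}\mu_0(dx)<\infty$ for some $\kappa>0$, then $\mu_0$ satisfies $T_1(\kappa')$ for some $\kappa'$ \cite[Theorem 2.3]{DGW}. Wiener measure on $\cC^d$ satisfies $T_2(T)$, and hence $T_1(T)$ \cite{FU}.
\item Let $p\in\{1,2\}$. If $\xi_1,\dots,\xi_N$ are independent with laws satisfying $T_p(\kappa)$, and $\Phi$ is $1$-Lipschitz for the $\ell^p$ product norm, then
\[
\PP\big(\Phi(\bm\xi)-\E\Phi(\bm\xi)>a\big)\le\exp\big(-a^2/(2\kappa N^{2/p-1})\big),\qquad a>0.
\]
This is tensorization \cite[Section 1]{GL} combined with \cite[Theorem 3.1]{BG}.
\item If $\cX^i$ are i.i.d.\ continuous processes in $\R^d$ with marginals $\mu_t$, such that $\sup_t\E|\cX^1_t|^{d+5}<\infty$ and $\E|\cX^1_t-\cX^1_s|^8\le C|t-s|^4$, then $\E\sup_t\cW_2^2(m^n_{\bm{\cX}_t},\mu_t)\le Cn^{-2/(d+8)}$ \cite[Theorem 1.3]{HK}. This is needed only for the corollary.
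\end{enumerate}

\subsection{Proofs of Theorem \ref{th:conc} and Corollary \ref{co:conc}}

\begin{proof}[Proof of Theorem \ref{th:conc}]
Put $s=n^{1/p-1/2}$, $r=a/s$ and $D=\|\bX-\oX\|_{n,2}$. By \eqref{Sn}, $\Phi(\oX)$ is a $C$-Lipschitz function, for the $\ell^p$ norm, of the $2n$ independent variables $X^i_0,B^i$. So (F1) and (F2) give $c'>0$, independent of $n$ and $\Phi$, with
\[
\PP\big(\Phi(\oX)-\E\Phi(\oX)>a/3\big)\le e^{-c'r^2}.
\]
Next, $|\Phi(\bX)-\Phi(\oX)|\le sD$. Theorem \ref{th:exp} gives $\E e^{cD^2}\le2$, and hence $\E D\le c^{-1/2}$. Let $\delta=\min(c'/2,c/18)$. If $r\ge3c^{-1/2}$, then $s\E D\le a/3$, so
\[
\PP\big(\Phi(\bX)-\E\Phi(\bX)>a\big)\le e^{-c'r^2}+\PP(D>r/3)\le4e^{-2\delta r^2}.
\]
A probability is at most its square root, which gives the bound $2e^{-\delta r^2}$. If $r<3c^{-1/2}$, this bound exceeds $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:conc}]
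The function $\Phi(\bm x)=\sup_t\cW_p(m^n_{\bm x_t},\mu_t)$ is $n^{-1/p}$-Lipschitz for $\|\cdot\|_{n,p}$. By Theorem \ref{th:conc} it suffices to show $\E\Phi(\bX)\le Cn^{-1/(d+8)}$. Take $\bm{\cX}$ from \eqref{mkv} and set $e_n=\sup_t\cW_2(m^n_{\bm{\cX}_t},\mu_t)$. Then $\bm{\cX}$ is given by \eqref{Sn} with each $\zeta^i$ perturbed by at most $LTe_n$. Therefore
\[
\Phi(\bX)\le n^{-1/2}\|\bX-\oX\|_{n,2}+Ce_n .
\]
The first term has mean at most $C/n$ by Theorem \ref{th:exp}. Since $\mu_0$ has all moments, by (F1) and (F2), and $\tb$ has linear growth, (F3) bounds the mean of the second.
\end{proof}

\section{Large deviations of the empirical measure}\label{se:ldp}

The hypotheses of Theorem \ref{th:ldp} are in force throughout this section.

\subsection{Reduction to the noises}\label{se:inputs}
Let $\gamma$ be the law of $\zeta^1=X^1_0+\sigma B^1$, let $Q^n=\frac1n\sum_{i\le n}\delta_{\zeta^i}$, and let $\omega$ be the canonical process on $\cC^d$. We use two classical facts.
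\begin{enumerate}
\item[(F4)] \emph{Sanov's theorem} \cite{WWW}. Since $\int e^{\lambda\|\omega\|_\infty}d\gamma<\infty$ for all $\lambda$, the sequence $(Q^n)$ satisfies the LDP in $(\cP^1(\cC^d),\cW_1)$ with rate function $\cR(\cdot|\gamma)$. The level sets $\cQ_a=\{Q:\cR(Q|\gamma)\le a\}$ are compact.
\item[(F5)] \emph{Girsanov's theorem with finite entropy} \cite{Fo}, \cite[Section 2]{Le}. If $\cR(Q|\gamma)<\infty$, there are an adapted process $\alpha$ and a $Q$-Wiener process $B$ such that
\[
\omega_t=\omega_0+\sigma\int_0^t\alpha_s\,ds+\sigma B_t,\qquad\cR(Q\circ\omega_0^{-1}|\mu_0)+\frac12\E^Q\int_0^T|\alpha_t|^2dt\le\cR(Q|\gamma).
\]
\end{enumerate}

Let $\cH$ be the set of paths in $\cC^d$ that start at $0$ and stay in the image of $\sigma_0$. This is the support of the law of $\sigma_0W$, and it contains every $\M^\nu$. For $Q\in\cP^1(\cC^d)$ and $\phi\in\cH$, let $\Psi(Q,\phi)$ be the flow of marginal laws of $S(\omega+\phi)$ on the probability space $(\cC^d,Q)$. Applying Lemma \ref{le:S} under couplings of $Q$ and $Q'$ gives
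\begin{equation}\label{Psi}
\mathrm d\big(\Psi(Q,\phi),\Psi(Q',\phi')\big)\le e^{2LT}\big(\cW_1(Q,Q')+\|\phi-\phi'\|_\infty\big).
\end{equation}
By \eqref{Sn}, $\Psi(Q^n,\sigma_0W)=(m^n_{\oX_t})_{t\le T}$. Thus $\Delta_n=\mathrm d(m^n,\Psi(Q^n,\sigma_0W))$ satisfies
\begin{equation}\label{Delta}
\PP(\Delta_n>\epsilon)\le2e^{-cn^2\epsilon^2}.
\end{equation}

\subsection{Form of the rate function}
The following proposition says that $\cJ(\nu)$ is the least entropy needed to produce $\nu$, and that $\M^\nu$ is an optimal path for the common noise.

\begin{proposition}\label{pr:rate}
\begin{enumerate}[(a)]
\item $\cJ(\Psi(Q,\phi))\le\cR(Q|\gamma)$ for all $Q\in\cP^1(\cC^d)$ and $\phi\in\cH$.
\item If $a=\cJ(\nu)<\infty$, then $\nu=\Psi(Q,\M^\nu)$ for some $Q\in\cQ_a$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (a)]
We may assume $\cR(Q|\gamma)<\infty$. Take $\alpha$ and $B$ from (F5), and let $x=S(\omega+\phi)$ and $\nu=\Psi(Q,\phi)$. Take expectations in the equation for $x$. Since $\sigma\Pi\sigma^{-1}\phi_t=\phi_t$, we find
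\begin{equation}\label{center}
\M^\nu_t=\phi_t+\sigma\int_0^t\Pi\,\E^Q\alpha_s\,ds .
\end{equation}
Hence the adapted process $Y=x-\M^\nu$, whose marginals are $\rho_t$, solves
\[
dY_t=\big(\beta(t,Y_t)+\sigma\alpha'_t\big)dt+\sigma\,dB_t,\qquad\alpha'_t=\alpha_t-\Pi\,\E^Q\alpha_t .
\]
For $\varphi\in C_c^\infty(\R^d)$, It\^o's formula gives
\[
\langle\rho_t-\rho_s,\varphi\rangle=\int_s^t\Big(\langle\rho_r,\cL_r\varphi\rangle+\E^Q\big[\alpha'_r\cdot\sigma^\top D\varphi(Y_r)\big]\Big)dr .
\]
So $\rho$ is absolutely continuous. For a.e.\ $r$, the last expectation equals $\langle\dot\rho_r-\cL_r^*\rho_r,\varphi\rangle$, simultaneously for all $\varphi$ by separability. By the Cauchy-Schwarz inequality,
\[
\|\dot\rho_r-\cL_r^*\rho_r\|_{\rho_r}^2\le\E^Q|\alpha'_r|^2=\E^Q|\alpha_r|^2-|\Pi\,\E^Q\alpha_r|^2\le\E^Q|\alpha_r|^2 .
\]
Integrate in $r$ and use (F5), noting that $\nu_0=Q\circ\omega_0^{-1}$.
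\end{proof}

\begin{proof}[Proof of (b)]
Let $\rho$, $\beta$ and $\cL$ be associated with $\nu$ as in \eqref{frozen}, and put $\ell_r=\|\dot\rho_r-\cL_r^*\rho_r\|_{\rho_r}$. The drift $\beta$ is continuous, and Lipschitz in $x$. Hence
\[
Y_t=\omega_t+\int_0^t\beta(s,Y_s)\,ds
\]
defines a Lipschitz function $Y$ of $\omega$. It suffices to find $Q\in\cQ_a$ under which $Y_t$ has law $\rho_t$ for all $t$. Indeed, $Y+\M^\nu$ then has marginals $\nu_t$, so it solves the equation that defines $S(\omega+\M^\nu)$.

\emph{Step 1: Test functions.} Let $\psi\in C^{1,2}([s,t]\times\R^d)$, with $\psi$, $D\psi$, $D^2\psi$ bounded and $\partial_r\psi$ of linear growth. Write $N_r=\langle\rho_r,|\sigma^\top D\psi_r|^2\rangle^{1/2}$. Then
\begin{equation}\label{test}
\langle\rho_t,\psi_t\rangle-\langle\rho_s,\psi_s\rangle\le\int_s^t\big(\langle\rho_r,(\partial_r+\cL_r)\psi_r\rangle+\ell_rN_r\big)dr .
\end{equation}
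For time-independent $\psi\in C_c^\infty$ this is the definition of $\ell_r$ (perturb $\psi$ if $N_r=0$). Cutoff and mollification extend it to time-independent $\psi\in C^2_b$. In general, write the increment over each interval $[r',r'']$ of a partition as
\[
\langle\rho_{r''}-\rho_{r'},\psi_{r'}\rangle+\int_{r'}^{r''}\langle\rho_{r''},\partial_r\psi_r\rangle\,dr,
\]
apply the time-independent case, and let the mesh tend to $0$. All limits hold by dominated convergence, because $\ell$ is integrable, $\rho$ is $\cW_1$-continuous, and the integrands grow at most linearly in $x$.

\emph{Step 2: A bound on Laplace transforms.} We claim that, for $0=t_0<t_1<\dots<t_k=T$ and $\varphi_1,\dots,\varphi_k\in C_c^\infty(\R^d)$,
\begin{equation}\label{laplace}
\sum_j\langle\rho_{t_j},\varphi_j\rangle\le a+\log\E^\gamma\exp\sum_j\varphi_j(Y_{t_j}).
\end{equation}
Mollify $\beta$ in $x$ to get $\beta^\epsilon$, with bounded space derivatives and $|\sigma^{-1}(\beta-\beta^\epsilon)|\le\epsilon$. Define $Y^\epsilon$ and $\cL^\epsilon$ using $\beta^\epsilon$ in place of $\beta$, and let $P^\epsilon_{r,t}$ be the transition operators of the diffusion generated by $\cL^\epsilon$. Set $\psi_T=0$ and, backward in $j$,
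\[
\psi_r=\log P^\epsilon_{r,t_j}\exp(\varphi_j+\psi_{t_j}),\qquad t_{j-1}\le r<t_j .
\]
The left limit of $\psi$ at $t_j$ is $\varphi_j+\psi_{t_j}$. By Kolmogorov's backward equation for smooth coefficients \cite[Chapter 5]{Fr}, on each interval $\psi$ has the regularity required in Step 1 and solves $(\partial_r+\cL^\epsilon_r)\psi=-\frac12|\sigma^\top D\psi|^2$. The integrand in \eqref{test} is therefore at most
\[
(\ell_r+\epsilon)N_r-\tfrac12N_r^2\le\tfrac12(\ell_r+\epsilon)^2 .
\]
Summing over the intervals, and recalling that $\rho_0=\nu_0$, we get
\[
\sum_j\langle\rho_{t_j},\varphi_j\rangle\le\frac12\int_0^T(\ell_r+\epsilon)^2dr+\langle\nu_0,\psi_0\rangle .
\]
The entropy inequality gives $\langle\nu_0,\psi_0\rangle\le\cR(\nu_0|\mu_0)+\log\langle\mu_0,e^{\psi_0}\rangle$. By the Markov property, $\langle\mu_0,e^{\psi_0}\rangle=\E^\gamma\exp\sum_j\varphi_j(Y^\epsilon_{t_j})$. As $\|Y^\epsilon-Y\|_\infty\le C\epsilon$, letting $\epsilon\to0$ proves \eqref{laplace}.

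\emph{Step 3: Tilting.} Enumerate as $G_1,G_2,\dots$ the bounded continuous functions $\varphi(Y_t)-\langle\rho_t,\varphi\rangle$ of $\omega$, where $t\in(0,T]$ is rational and $\varphi$ ranges over a countable subset of $C_c^\infty(\R^d)$ that separates probability measures. Fix $k$, and put
\[
\bm G=(G_1,\dots,G_k),\qquad\Lambda(\xi)=\log\E^\gamma e^{\xi\cdot\bm G},\quad\xi\in\R^k .
\]
By \eqref{laplace}, $\Lambda\ge-a$. So $\Lambda(\xi)+|\xi|^2/k$ has a minimizer $\xi$, and comparison with the value at $0$ gives $|\xi|^2\le ka$. The probability measure $Q_k=e^{\xi\cdot\bm G-\Lambda(\xi)}\gamma$ satisfies
\[
\E^{Q_k}\bm G=\nabla\Lambda(\xi)=-2\xi/k,\qquad\cR(Q_k|\gamma)=-2|\xi|^2/k-\Lambda(\xi)\le a .
\]
Thus $Q_k\in\cQ_a$, and $|\E^{Q_k}G_j|\le2\sqrt{a/k}$ for $j\le k$. By compactness $(Q_k)$ has a limit point $Q\in\cQ_a$, and $\E^QG_j=0$ for all $j$. Under $Q$, then, $Y_t$ has law $\rho_t$ for rational $t>0$, and for all $t$ by continuity.
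\end{proof}

\subsection{Proof of Theorem \ref{th:ldp}}

\emph{Proof of (i).} Let $\nu\in O$ with $\cJ(\nu)<\infty$, and take $Q$ from Proposition \ref{pr:rate}(b). By \eqref{Psi} and the independence of $Q^n$ and $W$, for small $\epsilon>0$,
\[
\PP(m^n\in O)\ge\PP\big(\cW_1(Q^n,Q)<\epsilon\big)\,\PP\big(\|\sigma_0W-\M^\nu\|_\infty<\epsilon\big)-\PP(\Delta_n>\epsilon).
\]
The first factor is at least $e^{-n\cJ(\nu)-o(n)}$ by (F4). The second is a positive constant because $\M^\nu\in\cH$. The last term is negligible by \eqref{Delta}.

\smallskip
\emph{Proof of (iii).} Fix $\delta>0$. We may assume $\inf_{F_\delta}\cJ>0$. Let $0\le a<\inf_{F_\delta}\cJ$ and $\epsilon=\delta/(1+e^{2LT})$. Suppose that $\Delta_n\le\epsilon$ and that $\cW_1(Q^n,Q)<\epsilon$ for some $Q\in\cQ_a$. Then $m^n$ is within $\delta$ of $\Psi(Q,\sigma_0W)$, which lies outside $F_\delta$ by Proposition \ref{pr:rate}(a). So $m^n\notin F$. Consequently
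\[
\PP(m^n\in F)\le\PP\big(\cW_1(Q^n,\cQ_a)\ge\epsilon\big)+\PP(\Delta_n>\epsilon).
\]
The set $\{Q:\cW_1(Q,\cQ_a)\ge\epsilon\}$ is closed and disjoint from $\cQ_a$. By (F4) and \eqref{Delta}, the right-hand side is at most $e^{-na+o(n)}$. Let $a\uparrow\inf_{F_\delta}\cJ$ and then $\delta\downarrow0$.

\smallskip
\emph{Proof of (ii) and the remaining claims.} By Proposition \ref{pr:rate},
\[
\{\cJ\le a\}=\{\nu:\nu=\Psi(Q,\M^\nu)\text{ for some }Q\in\cQ_a\}.
\]
This set is closed, since $\cQ_a$ is compact and both $\Psi$ and $\nu\mapsto\M^\nu$ are Lipschitz. If $\sigma_0=0$, it equals $\Psi(\cQ_a,0)$ and is compact. Now let $F$ be closed and $a<\inf_F\cJ$. If $F$ is compact or $\sigma_0=0$, then $F$ and $\{\cJ\le a\}$ are disjoint closed sets, one of which is compact. They are therefore at positive distance, so $\inf_{F_\delta}\cJ\ge a$ for small $\delta$. Hence $\lim_{\delta\downarrow0}\inf_{F_\delta}\cJ=\inf_F\cJ$, and (iii) gives the bound. \qed

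\begin{remark}
Taking $Q=\gamma$ in Proposition \ref{pr:rate}(a) and \eqref{center} shows that $\nu=\Psi(\gamma,\phi)$ has $\cJ(\nu)=0$ and $\M^\nu=\phi$, for every $\phi\in\cH$. This recovers the observation of \cite{DLR} that $\{\cJ=0\}$ is not compact when $\sigma_0\ne0$.
\end{remark}

\section{Conclusions and open problems}\label{se:end}

The game enters the argument only through Theorem \ref{th:exp}. After that, all that is used about the drift $\tb$ is that it is continuous, and Lipschitz in $(x,m)$.

Two questions raised in \cite{DLR} are not addressed here. The first is to allow unbounded derivatives of $U$, as in the linear-quadratic example of \cite[Section 7]{DLR}, which lies outside Assumption A. The constant in \eqref{Gw} would then depend on $\bm x$. The second is to prove concentration conditionally on the common noise. Lemma \ref{le:S} gives this for $\oX$, but Theorem \ref{th:exp} controls $\bX-\oX$ only on average over $W$.

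\end{document}
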